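\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cori}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exa}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Classification of optimal resolutions of\\
even-dimensional p-stratifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Grinberg gave sufficient conditions for two optimal resolutions of a
$2n$-dimensional p-stratifold with $(n-2)$-connected links to be
equivalent up to homotopy spheres and, for even $n$, up to connected sum
with $S^n\times S^n$. For even $n\ge4$ we classify the optimal
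resolutions with no stabilization and no assumption on the links. We
count the resolutions that stabilization identifies, and we describe the
homotopy spheres that leave a resolution unchanged.
\end{abstract}

\section{Introduction}

Informally, a p-stratifold with isolated singularities arises from a
manifold by dividing its boundary into closed manifolds $L_i$, the
\emph{links}, and collapsing each $L_i$ to a point. A resolution replaces
the cone over each $L_i$ by a compact manifold with boundary $L_i$. These
notions are due to M.~Kreck, and we use them in the form given by
A.~Grinberg \cite{Gr}. Our p-stratifolds have dimension $2n\ge6$. A
resolution is then \emph{optimal} exactly when the manifolds glued in are
$(n-1)$-connected.

\begin{defn}
Let $L$ be a non-empty closed smooth $(2n-1)$-manifold, possibly
disconnected. A \emph{filling} of $L$ is a compact $(n-1)$-connected
smooth manifold $W$ with $\partial W=L$. We fix a local orientation at
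one point of $L$; it orients every filling. We write $W\cong W'$ if there
is a diffeomorphism which is the identity on $L$. Two fillings are
\emph{almost diffeomorphic} if $W\#\Sigma\cong W'$ for a homotopy sphere
$\Sigma\in\Theta_{2n}$. They are \emph{stably almost diffeomorphic} if
this holds after adding the same number of copies of $S^n\times S^n$ to
both.
\end{defn}

Every family of fillings $W_i$ of the links comes from an optimal
resolution, and two optimal resolutions are equivalent if and only if
$W_i\cong W_i'$ for all $i$, see \cite[\S\S1, 6.1, 6.6]{Gr}. They are
\emph{almost equivalent} if $W_i$ and $W_i'$ are almost diffeomorphic for
all $i$. So connected sums are formed over each singular point
separately, as in the proof in \cite[\S6.6]{Gr}, and we can treat one
link at a time.

The main theorem of Grinberg \cite[Thm.~11]{Gr} deals with
$(n-2)$-connected links. It assumes that two fillings have the same Euler
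characteristic and the same index, that they carry normal
$(n-1)$-smoothings which agree on $L$, and that their union is
elementary. We call these \emph{Grinberg's conditions}; the terms are
recalled in \S\ref{alg}. The conclusion is that the fillings are almost
diffeomorphic if $n$ is odd, and become so after adding one copy of
$S^n\times S^n$ if $n$ is even.

Her proof rests on Kreck's modified surgery \cite{Kr}, which for odd $n$
gives a necessary and sufficient criterion for any link
(Corollary~\ref{odd}). The difficulty lies with even $n$. Crowley and
Sixt \cite{CS} described Kreck's obstructions by isometries of
discriminant forms. This bounds the size of a stable class and gives
sufficient conditions for cancelling $S^n\times S^n$. Nagy
\cite{Na1,Na2} obtained a classification without stabilization for
\emph{closed} simply connected manifolds whose normal $(n-1)$-type has
free $n$-th homology. Simply connected topological $4$-manifolds with a
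given connected boundary were classified by Boyer \cite{Bo}. We know of
no such classification for an arbitrary boundary in higher dimensions.

For even $n\ge 4$ and an arbitrary link, Theorem~\ref{main} gives a
bijection between fillings up to almost diffeomorphism and a set of
algebraic objects. Theorem~\ref{count} counts the classes within a stable
class, and Theorem~\ref{inertia} passes from almost equivalence to
equivalence. The following special case, proved as
Corollary~\ref{milnor}, concerns the optimal resolutions obtained by
smoothing a complex hypersurface.

\begin{cori}
Let $W$ be the Milnor fibre of an isolated hypersurface singularity of
even complex dimension $n\ge4$. The summand $S^n\times S^n$ in Grinberg's
theorem is needed for some pair of fillings $W,W'$ if and only if the
singularity has type $A_\mu$ with $\mu\ge8$ or $D_\mu$ with $\mu\ge9$.
\end{cori}

We do not treat p-stratifolds of odd dimension or of dimension four. For
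links that are not $(n-2)$-connected, Theorem~\ref{inertia} is a bordism
criterion, which we do not evaluate further.

\section{Algebraic invariants}\label{alg}

Put $G=\pi_n(BO)$. On an $(n-1)$-connected manifold $W$, restricting the
stable tangent bundle to spheres defines a homomorphism
$p\colon H_n(W)\to G$. If its image is $kG$, then $W$ has \emph{index}
$k$. Let $B_k\to BO$ be the fibration with $(n-1)$-connected total space
which identifies $\pi_n(B_k)$ with $kG$ and is an isomorphism on higher
homotopy groups. An oriented $(n-1)$-connected manifold has a normal
$B_k$-structure if and only if $\im p\subset kG$. The structure is then
unique, and it is a normal $(n-1)$-smoothing if the index is $k$, see
\cite[\S3]{Gr}. All structures are taken compatible with orientations.

In particular a filling induces a $B_1$-structure on $L$, which we call
its \emph{boundary structure}. Its homotopy class is an invariant of
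stable almost diffeomorphism. By surgery below the middle dimension
\cite[Prop.~4]{Kr}, the structures that occur are exactly those that
bound.

An \emph{$n$-space} $(H,\lambda,\nu)$ consists of a finitely generated
free abelian group, a $(-1)^n$-symmetric bilinear form, possibly
degenerate, and a map $\nu\colon H\to\pi_{n-1}(SO(n))$. One requires that
$\nu(x)$ has Euler number $\lambda(x,x)$ and that
$\nu(x+y)=\nu(x)+\nu(y)+\lambda(x,y)[TS^n]$. A \emph{handlebody} is a
disc $D^{2n}$ with $n$-handles attached. Intersection numbers and normal
bundles of embedded spheres make its $n$-th homology an $n$-space. Wall
\cite{W1} proved that all $n$-spaces arise in this way and that all
isomorphisms are induced by diffeomorphisms. We call an $n$-space
\emph{closed} if it belongs to a closed $(n-1)$-connected manifold. The
closed $n$-spaces are known; see \cite{BS}, which covers all even $n$. A
unimodular $n$-space is \emph{elementary} if $\nu$ vanishes on some
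Lagrangian. It is then closed, since it belongs to the double of the
handlebody defined by a complement of the Lagrangian.

For even $n$ the group $G$ is $\Z$, $\Z/2$ or $0$, according as
$n\equiv0\ (4)$, $n\equiv2\ (8)$ or $n\equiv 6\ (8)$. In this case we
replace $\nu$ by its stabilization $p$, without loss of information. An
$n$-space becomes a triple $(H,\lambda,p)$, with $p\colon H\to G$ linear,
subject only to
\begin{equation}\label{parity}
\lambda(x,x)\equiv p(x)\bmod 2\quad(n=4,8),\qquad
\lambda(x,x)\equiv 0\bmod 2\quad(n\ne4,8).
\end{equation}
Elements of $H\otimes H$ define bilinear forms, and elements of
$H\otimes G$ define linear maps, by
\[
\br{y\otimes z}(x,x')=\lambda(y,x)\lambda(z,x'),\qquad
\br{y\otimes g}(x)=\lambda(y,x)\,g .
\]
If $\lambda$ is unimodular, then $p=\br w$ for a unique
$w\in H\otimes G$. Its square $\lambda(w,w)$ lies in $\Z$ if $G=\Z$, and
is well defined in $\Z/4$ if $G=\Z/2$. By \cite[\S4]{Gr}, $H$ is
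elementary if and only if its signature and this square vanish.

\begin{defn}
An \emph{extension} of an $n$-space $F$ is a unimodular $n$-space $H$
which contains $F$ as a sub-$n$-space and for which $H/F$ is free.
Isomorphisms of extensions are the identity on $F$.
\end{defn}

Now fix a filling $W_0$ of $L$. Since $n-1\le2n-4$, it has a handle
decomposition with one $0$-handle and no handles of index $1,\dots,n-1$
\cite[Thm.~3]{W2}. Choose one, and write
\[
W_0=X_0\cup_{L_0}T ,
\]
where $X_0$ is the handlebody formed by the handles of index $0$ and $n$,
pushed into the interior, and $L_0=\partial X_0$. The cobordism $T$ is
built on $L_0$ with handles of index $>n$, and on $L$ with handles of
index $<n$. Both $L_0$ and $T$ are $(n-2)$-connected. If $L$ is
$(n-2)$-connected, then $W_0$ is itself a handlebody \cite{Sm}, and we
always take $T$ to be a collar.

Let $F$ be the $n$-space of $X_0$, and put
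\begin{align*}
N&=\ker\bigl(F\to H_n(W_0)\bigr),\\
\cD&=\ker\bigl(F\otimes G=\widetilde{KO}_{2n}(X_0)\to
\widetilde{KO}_{2n}(W_0)\bigr),
\end{align*}
where $KO_*$ is real $K$-homology. The group $N$ lies in the radical of
$F$ and in $\ker p$. Rationally $KO_*$ is a sum of ordinary homology
groups. So for $G=\Z$ every element of $\cD$ has a non-zero integer
multiple in $N$.

\begin{defn}
Let $n$ be even. Extensions $(H,\lambda,p)$ and $(H',\lambda',p')$ of $F$
are \emph{similar} if there is an isomorphism of groups
$\phi\colon H\to H'$, equal to the identity on $F$, such that
\[
\phi^*\lambda'=\lambda+\br b,\qquad p'\phi=p+\br d
\]
for some symmetric $b\in N\otimes N$ and some $d\in\cD$.
\end{defn}

Adding $\br b$ does not change the pairing of $F$ with $H$, so this is an
equivalence relation. For $n\ne4,8$ the term $b$ can be omitted, by
Lemma~\ref{absorb} below. Similarity is the same as isomorphism if
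$n\equiv6\bmod 8$ or if $L$ is $(n-2)$-connected.

\section{Classification of almost equivalent resolutions}

Let $W$ be another filling of $L$. By an \emph{embedding of $T$} we mean
an embedding $e\colon T\to W$ which is the identity on $L$. Let $X_e$ be
the closure of the complement of its image. As $W$ is obtained from $X_e$
by attaching handles of index $>n$, the manifold $X_e$ is a filling of
$L_0$. Put
\[
M_e=X_0\cup_{L_0}-X_e,\qquad H_e=H_n(M_e).
\]
This is a closed extension of $F$, see \S\ref{phb}. For the inclusion
$T\subset W_0$ we obtain the extension $H_0$ of the double of $X_0$.

\begin{thm}\label{main}
Let $n\ge4$ be even, and let $W_0$ be a filling of an arbitrary link $L$.
A filling $W$ admits an embedding $e$ of $T$ if and only if it has the
same boundary structure as $W_0$. The assignment $W\mapsto H_e$ is a
bijection from the almost diffeomorphism classes of these fillings to the
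similarity classes of closed extensions of $F$.
\end{thm}

Choose a reference filling for every bounding structure on every link. An
optimal resolution is then described, up to almost equivalence, by a
bounding structure and a similarity class at each singular point, and all
such data occur.

\begin{exa}
Let $n\equiv2\bmod8$ and $X_0=S^n\times D^n$, so that $F=\Z$ with
$\lambda=0$ and $p=0$. There are two extensions of rank two, one with
$p=0$ and one with $p\ne0$. Both are elementary. For $W_0=S^n\times D^n$
they give different fillings. Now let $W_0$ be a regular neighbourhood of
$S^n\cup_\eta e^{n+2}$ in $\mathbb R^{2n}$. It has the same $X_0$, and
$N=0$. But the generator of $G$ is a multiple of $\eta$, so
$\cD=F\otimes G$, and the two fillings are almost diffeomorphic.
\end{exa}

The proof reduces Theorem~\ref{main} to the following relative form of
Wall's classification, which holds for both parities of $n$. Gluing
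handlebodies and studying the resulting extension is a familiar tool in
the classification of their boundaries, see \cite{Cr}.

\begin{prop}\label{hb}
Let $n\ge3$ and let $X_0$ be a handlebody with $n$-space $F$. Then
$X\mapsto H_n(X_0\cup-X)$ is a bijection from the almost diffeomorphism
classes of fillings of $\partial X_0$ to the isomorphism classes of
closed extensions of $F$.
\end{prop}

For odd $n$ and general links no new argument is needed. We recall the
following case of \cite[Thm.~2 and Cor.~4]{Kr}, compare
\cite[Thm.~8]{Gr}.

\begin{thm}[Kreck]\label{kreck}
Let $n\ge3$ be odd, and let $W,W'$ be fillings of index $k$ with the same
Euler characteristic. If $W\cup-W'$ has a $B_k$-structure which bounds,
then $W\cong W'$.
\end{thm}

Since the double of $W$ bounds $W\times I$, this gives at once:

\begin{cor}\label{odd}
For odd $n\ge 3$, two fillings $W,W'$ are almost diffeomorphic if and
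only if they have the same Euler characteristic and the same index $k$,
and $W\cup-W'$ has a $B_k$-structure which is bordant to a homotopy
sphere.
\end{cor}

\section{Counting stably equivalent resolutions}

In this section $n$ is even. For a non-degenerate even lattice $v$ let
$q_v\colon v^*/v\to\Q/2\Z$ be its discriminant form. Define the positive
integer
\[
c(v)=\sum_{v'}\bigl[\,O(q_{v'}):\im\bigl(O(v')\to O(q_{v'})\bigr)\bigr],
\]
where $v'$ runs over the isometry classes in the genus of $v$. The
relevance of such data to cancellation was shown in \cite{Bo} and
\cite{CS}. For a filling $W$ let $v(W)$ be the quotient of
$\ker p\subset H_n(W)$ by the radical of the intersection form on
$\ker p$. This lattice is even, by \eqref{parity}.

\begin{defn}
An extension $H$ of $F$ is \emph{balanced} if it is elementary,
$\rk H=2\rk F$, and $p(H)=p(F)=p(F^\perp)$. A filling is
\emph{exceptional} if all of the following hold: $n\equiv2\bmod8$, its
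homomorphism $p$ is non-zero, $H_{n-1}(L)$ has $2$-torsion, and $L$ is
not $(n-2)$-connected.
\end{defn}

If $L$ is $(n-2)$-connected, then $F^\perp=H_n(W)$, and Grinberg's
conditions on $W_0$ and $W$ say precisely that $H_n(W_0\cup-W)$ is
balanced.

\begin{thm}\label{count}
Let $n\ge4$ be even, let $W_0$ be a filling of an arbitrary link, and put
$v=v(W_0)$.
\begin{enumerate}
\item[(a)] A filling is stably almost diffeomorphic to $W_0$ if and only
if it has the same boundary structure and its similarity class contains a
balanced extension.
\item[(b)] There are $c(v)$ isomorphism classes of balanced extensions.
\item[(c)] If $W_0$ is not exceptional, the fillings in \textup{(a)} form
exactly $c(v)$ almost diffeomorphism classes. If $W_0$ is exceptional,
these classes correspond to the orbits of the group
$\{d\in\cD\mid\frac12\lambda(d,d)\equiv p(d)\bmod2\}$, acting on the set
in \textup{(b)} by $p\mapsto p+\br d$.
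\end{enumerate}
\end{thm}

So the stabilization in Grinberg's theorem can be dropped, for all $W'$,
exactly when $v(W)$ is alone in its genus and every isometry of its
discriminant form lifts to it.

\begin{exa}
If $v=\Z$ has a generator of square $\pm2m$, where $m\ge2$ has $r$ prime
divisors, then $c(v)=2^{r-1}$. This applies to the stably trivial disc
bundle over $S^n$ with Euler number $2m$. It also applies when $L$ is a
sphere, the form is the hyperbolic plane, and $p$ is given by coprime
integers with product $m$. There it agrees with
\cite[Thm.~1.5]{Na1}, which sharpened the bounds of \cite{CCPS}.
\end{exa}

\begin{cor}\label{milnor}
Let $n\ge4$ be even and let $W$ be the Milnor fibre of an isolated
hypersurface singularity in $\mathbb C^{n+1}$. There is a filling of the
link which is stably almost diffeomorphic to $W$, but not almost
diffeomorphic to it, if and only if the singularity has type $A_\mu$ with
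$\mu\ge8$ or $D_\mu$ with $\mu\ge9$.
\end{cor}

Cancellation for the lattices $A_4,D_5,E_6,E_7,E_8$, and for
non-degenerate indefinite lattices satisfying Nikulin's conditions, is
contained in \cite{CS}.

\section{Classification of equivalent resolutions}

For a filling $W$ put
$I(W)=\{\Sigma\in\Theta_{2n}\mid W\#\Sigma\cong W\}$. The fillings almost
diffeomorphic to $W$ are classified up to $\cong$ by $\Theta_{2n}/I(W)$.
Let $K_k$ be the kernel of $\Theta_{2n}\to\Omega_{2n}(B_k)$. For closed
manifolds the following result was completed in \cite{SZ} and
\cite[\S1.4]{Na1}.

\begin{thm}[Senger--Zhang, Nagy]\label{closed}
For $n\ge3$, the inertia group of a closed $(n-1)$-connected
$2n$-manifold of index $k$ is $K_k$. This group is $\Theta_{2n}=\Z/2$ if
$n\in\{4,8\}$ and $4\nmid k$. It is $\Z/8$ if $n=9$ and $kG\ne0$. In all
other cases it is zero.
\end{thm}

One more term is needed for an exceptional filling $W=W_0$. In that case
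a $B_k$-structure on $W\cup-W$ pulls the fundamental class of $B_k$ back
to $H^n(W\cup-W;\Z/2)$. Apply Poincar\'e duality and then the folding
map, to obtain an element of $H_n(W)\otimes\Z/2$. We call the structure
\emph{admissible} if this element is the image of some $d\in\cD$ for
which the extension $(H_0,\lambda,p+\br d)$ is isomorphic to $H_0$. If
$W$ is not exceptional, in particular if $n$ is odd, every structure
counts as admissible.

\begin{thm}\label{inertia}
Let $n\ge3$ and let $W$ be a filling of index $k$.
\begin{enumerate}
\item[(a)] If $L$ is $(n-2)$-connected, then $I(W)=K_k$.
\item[(b)] In general, $I(W)$ consists of the homotopy spheres which are
$B_k$-bordant to $W\cup-W$ with some admissible $B_k$-structure.
\end{enumerate}
\end{thm}

Theorems~\ref{count} and~\ref{inertia} give the exact form of Grinberg's
theorem.

\begin{cor}
Let $n\ge4$ be even. Consider a $2n$-dimensional p-stratifold with
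finitely many singular points and $(n-2)$-connected links, and an optimal
resolution with fillings $W_i$ of index $k_i$. The optimal resolutions
which satisfy Grinberg's conditions with respect to it form exactly
$\prod_i c(v(W_i))$ almost equivalence classes, and exactly
\[
\prod_i c(v(W_i))\,[\Theta_{2n}:K_{k_i}]
\]
equivalence classes.
\end{cor}

\section{Proofs}

\subsection{Proof of Proposition \ref{hb}}\label{phb}

We follow the argument of \cite{W1}, keeping $X_0$ fixed. Two classical
results are used. Suppose that a cobordism of dimension $2n\ge6$ and both
its ends are simply connected, and that its homology relative to one end
is free and concentrated in degree $n$. Then it is built on that end from
$n$-handles representing any prescribed basis \cite{Sm}. Further,
homotopic embeddings $S^j\to Z^m$ are isotopic if $2m>3(j+1)$ and the map
is $(2j-m+2)$-connected \cite{Hae}.

Let $X$ be a filling of $L_0=\partial X_0$. Since $L_0$ is
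$(n-2)$-connected, $M=X_0\cup-X$ is $(n-1)$-connected. The sequence
\[
0\to F\to H_n(M)\to H_n(X,L_0)\to0
\]
is exact, and $H_n(X,L_0)=H^n(X)$ is free. So $H_n(M)$ is a closed
extension, and the same sequence for $X$ shows that $F^\perp=H_n(X)$.
Adding a homotopy sphere to $X$ does not change the extension.

Conversely, let $F\subset H_n(M)$ be a closed extension. Extend a basis
of $F$ to a basis of $H_n(M)$, and decompose $M$ accordingly into a
$0$-handle, $n$-handles and a $2n$-handle. By Wall's theorem, the
$0$-handle and the handles belonging to $F$ can be identified with $X_0$,
compatibly with $F$. The other handles, read backwards, form a
handlebody. This proves surjectivity.

Now let $X,X'$ be fillings and $\phi\colon H_n(M)\to H_n(M')$ an
isomorphism of extensions. Choose a basis $y_1,\dots,y_t$ of a complement
of $F$. The complement of an open disc in $X$ is built on $L_0$ from
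$n$-handles representing the $y_j$ modulo $F$. Let $S_j\subset L_0$ be
their framed attaching spheres. By general position we can move them into
$Z=L_0\cap\partial D^{2n}$, where $D^{2n}$ is the $0$-handle of $X_0$.
Each handle then determines an element of $H_n(M)$, and after slides over
the handles of $X_0$ this element is $y_j$. All these moves are isotopies
in $L_0$. In the same way, $X'$ and the $\phi(y_j)$ give framed spheres
$S_j'\subset Z$.

In $\partial D^{2n}$, the linking numbers of the $S_j$ with each other
and with the attaching spheres of $X_0$ are given by $\lambda$, and their
framings are given by $\nu$. So these data are the same for the $S'_j$.
Suppose that $S_i=S_i'$ for $i<j$. The complement of these spheres in $Z$
is $(n-2)$-connected, and by Alexander duality its $(n-1)$-st homotopy
group is detected by linking numbers. Hence $S_j$ and $S_j'$ are
homotopic in this complement. They are isotopic there, because $n\ge3$.
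By induction the two framed links are isotopic in $L_0$. Thus the
identity of $L_0$ extends to a diffeomorphism between the complements of
open discs in $X$ and $X'$. This means that $X$ and $X'$ are almost
diffeomorphic. \qed

\subsection{Embeddings of the cobordism $T$}

Here $n\ge3$ is arbitrary. Let $W$ be a filling of $L$ and put
$M=W_0\cup_L-W$. For an embedding $e$ of $T$, the manifold
\[
Y_e=W_0\times[0,1]\;\cup\;T\times[1,2]\;\cup_e\;W\times[2,3],
\]
with corners rounded, is an oriented bordism between $M$ and $M_e$. It is
homotopy equivalent to $M_e\cup_{L_0}T$. So it arises from $M_e$ by
attaching the same cells of dimension $>n$ that turn $X_0$ into $W_0$.
Consequently $Y_e$ is $(n-1)$-connected, and
\begin{equation}\label{HY}
H_n(Y_e)=H_e/N .
\end{equation}

\begin{lem}\label{emb}
\textup{(a)} Let $f\colon T\to W$ be a map, covered by a map $\beta$ of
stable tangent bundles which is an isomorphism on fibres. Suppose both
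are the identity over $L$. Then $(f,\beta)$ is homotopic relative to $L$
to $(e,de)$ for an embedding $e$.

\textup{(b)} Every $B_k$-structure on $M$ extends over $Y_e$ for some
embedding $e$.
\end{lem}

\begin{proof}
(a) The pair $(T,L)$ has only handles of index $\le n-1$. So $\beta$
comes from an unstable bundle map, and immersion theory \cite{Hi} deforms
it to the derivative of an immersion. This immersion is the identity on a
collar of $L$ and maps the rest of $T$ to the interior of $W$. Now $T$ is
a regular neighbourhood of the union of an arbitrarily thin collar with a
complex of dimension $\le n-1$. As $2(n-1)<2n$, general position makes
the immersion injective on this union, and hence on a neighbourhood of
it. Shrinking $T$ into that neighbourhood gives $e$.

(b) Since $W$ is $(n-1)$-connected, the identity of $L$ extends to a map
$f\colon T\to W$. The maps $T\subset W_0\to B_k$ and $T\to W\to B_k$
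agree on $L$. They are homotopic relative to $L$, because $B_k$ is
$(n-1)$-connected. The stable tangent bundles of $W_0$ and $W$ are pulled
back from one bundle on $B_k$, so the homotopy defines a bundle map
$\beta$ over $f$. Choose $e$ as in (a). Then the two $B_k$-structures
which $T$ inherits from $W_0$ and from $W$ are homotopic relative to $L$.
This is the required extension over $T\times[1,2]$.
\end{proof}

\subsection{Changing the embedding}

From now on $n$ is even, except where stated in \S\ref{pinertia}. The
space $W_0/T=X_0/L_0$ is $(n-1)$-connected, and duality identifies its
$n$-th homotopy group with $F^*$. Restriction of bundles to spheres
therefore defines the second map in
\[
d\colon KO^{-1}(T,L)\xrightarrow{\ \delta\ }KO(W_0,T)=KO(X_0,L_0)
\longrightarrow\operatorname{Hom}(F^*,G)=F\otimes G .
\]
\emph{The image of $d$ is $\cD$.} Indeed, the image of $\delta$ is the
kernel of $KO(X_0,L_0)\to KO(W_0,L)$. The manifold $W_0$ is spin, and
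Poincar\'e duality identifies this map with
$KO_{2n}(X_0)\to KO_{2n}(W_0)$, whose kernel is $\cD$. Restriction to the
cocores of the $n$-handles becomes, up to sign, the projection
$KO_{2n}(X_0)\to KO_{2n}(X_0,D^{2n})=F\otimes G$.

Any two embeddings $e,e'\colon T\to W$ are homotopic relative to $L$,
since $W$ is $(n-1)$-connected. After transport along a homotopy, $de'$
differs from $de$ by a stable automorphism of the tangent bundle of $T$
which is the identity over $L$. This is an element
$\gamma\in KO^{-1}(T,L)$. By Lemma~\ref{emb}(a), for a given $e$ every
$\gamma$ occurs.

The homotopy also gives a homotopy equivalence
$\Psi\colon Y_e\to Y_{e'}$, as both spaces are double mapping cylinders
of $W_0\leftarrow T\to W$. The map $\Psi$ is the identity on $W_0$ and
$W$, and up to homotopy on $M$. After collapsing $W$ it induces the
identity of $W_0/T$, up to homotopy.

\begin{prop}\label{change}
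There is an isomorphism of groups $\phi\colon H_e\to H_{e'}$, which is
the identity on $F$ and induces $\Psi_*$ modulo $N$, such that
\[
\phi^*\lambda'=\lambda+\br b,\qquad p'\phi=p+\br{d(\gamma)}
\]
for a symmetric $b\in N\otimes N$, with a suitable sign convention for
$\gamma$.
\end{prop}

\begin{proof}
Write $H=H_e$. By \eqref{HY}, $\Psi_*$ is an isomorphism
$H/N\to H_{e'}/N$, and it is the identity on $F/N$. Define $\phi$ to be
the identity on $F$ and any lift of $\Psi_*$ on a complement of $F$. It
is an isomorphism by the five lemma. The composite
$H\to H_n(Y_e)\to H_n(W_0/T)=F^*$ is $x\mapsto\lambda(x,\cdot)|_F$.
Therefore
\begin{equation}\label{mixed}
\phi^*\lambda'=\lambda\quad\text{on }F\times H .
\end{equation}

The stable tangent bundle of $Y_e$, and the pullback under $\Psi$ of that
of $Y_{e'}$, are both obtained by gluing $TW_0$ to $TW$ along the
cylinder on $T$. The two gluings differ by $\gamma$. So the difference of
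the bundles is the pullback of $\delta\gamma$ under $Y_e\to W_0/T$.
Restricting to spheres in $M_e$ gives the formula for $p'\phi$.

It remains to compare the forms. Let $\kappa,\kappa'\in H\otimes H$ be
the inverses of the unimodular forms $\lambda$ and $\phi^*\lambda'$. They
are the cup product forms of $M_e$ and $M_{e'}$. The functionals which
vanish on $F^\perp$ are the $\lambda(f,\cdot)$ with $f\in F$, and by
\eqref{mixed} both $\kappa$ and $\kappa'$ send $\lambda(f,\cdot)$ to $f$.
Since $\kappa'-\kappa$ is symmetric, it lies in $F^\perp\otimes F^\perp$.

We have $N\subset F^\perp$. Choose a basis $h_i$ of $H$, beginning with a
basis of $F^\perp$, such that $N$ is spanned by the $m_ih_i$ for integers
$m_i\ge0$. By \eqref{HY}, the $i$-th element of the dual basis of
$H^n(M_e)$ extends modulo $m_i$ over $Y_e$. Moreover
$\Psi_*[M_e]=[M_{e'}]$ in $H_{2n}(Y_{e'})$, because both classes equal
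$[M]$. Naturality of cup products gives
\[
\kappa'_{ij}\equiv\kappa_{ij}\pmod{\gcd(m_i,m_j)} .
\]
For even $m>0$ the Pontryagin square $H^n(-;\Z/m)\to H^{2n}(-;\Z/2m)$ is
natural, and takes the reduction of an integral class to the reduction of
its square. Hence
\[
\kappa'_{ii}\equiv\kappa_{ii}\pmod{2m_i}\qquad\text{for even }m_i .
\]
For odd $m_i$, a multiple of $m_i$ is an integer combination of $2m_i$
and $m_i^2$. These congruences together say that
\[
\kappa'-\kappa=s+s^t+b_0 ,
\]
where $s=\sum y_j\otimes z_j\in N\otimes F^\perp$, its transpose is
$s^t$, and $b_0\in N\otimes N$ is symmetric.

Put $\tau(x)=\sum\lambda(z_j,x)y_j$. This map vanishes on $F$ and has
image in $N$, so $1+\tau$ is an automorphism of $H$. We have
$(\tau\otimes1)\kappa=s$, and therefore
\[
\kappa'=(1+\tau)^{\otimes2}(\kappa+b_1),\qquad
b_1=b_0-(\tau\otimes\tau)\kappa\in N\otimes N .
\]
Replace $\phi$ by $\phi(1+\tau)$. This changes $\phi$ neither on $F$ nor
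modulo $N$, so the formula for $p'\phi$ still holds. Now $\phi^*\lambda'$
is the inverse of $\kappa+b_1$. As $\lambda$ vanishes on $N$, this
inverse is $\lambda-\br{b_1}$.
\end{proof}

Let $R$ be the radical of $F$ and $R_0=R\cap\ker p$. Thus $N\subset R_0$.

\begin{lem}\label{absorb}
Let $(H,\lambda,p)$ and $(H,\lambda',p)$ be extensions of $F$ with
$\lambda'=\lambda+\br{s+s^t+b}$, where $s\in R_0\otimes F^\perp$ and
$b\in R_0\otimes R_0$ is symmetric. Then they are isomorphic.
\end{lem}

\begin{proof}
By \eqref{parity} the form $\lambda'-\lambda$ is even, and so $\br b$ is
even. Choose a basis $h_i$ of $H$ such that $R_0$ has the basis
$m_1h_1,\dots,m_rh_r$ with $m_i>0$. Then $h_1,\dots,h_r$ lie in
$R\subset F^\perp$. Write $b=\sum b_{ij}\,m_ih_i\otimes m_jh_j$. Since
$\lambda$ is unimodular and $\br b$ is even, $b_{ii}m_i^2$ is even. Hence
$b_{ii}m_i$ is even, and $b=s_1+s_1^t$ for
\[
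s_1=\sum_{i<j}b_{ij}\,m_ih_i\otimes m_jh_j
+\sum_i m_ih_i\otimes\tfrac12b_{ii}m_ih_i\ \in R_0\otimes F^\perp .
\]
So we may assume $b=0$. If $s=\sum y_j\otimes z_j$, then
$x\mapsto x+\sum\lambda(z_j,x)y_j$ is an automorphism of $H$ which fixes
$F$, preserves $p$, and pulls $\lambda$ back to $\lambda'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $W$ and $W_0$ have the same boundary structure, then $M$ has a
$B_1$-structure, and Lemma~\ref{emb}(b) gives an embedding. Conversely,
$T$ is $(n-2)$-connected, and the fibre of $B_1\to BO$ has no homotopy
above degree $n-2$. So the oriented manifold $T$ has only one
$B_1$-structure, and all fillings which contain $T$ have the same
boundary structure.

By Proposition~\ref{change}, the similarity class of $H_e$ does not
depend on $e$. A connected sum with a homotopy sphere can be formed
inside $X_e$. So the assignment is well defined.

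By Proposition~\ref{hb}, each closed extension comes from a filling $X$
of $L_0$. The manifold $T\cup_{L_0}X$ is obtained from $X$ by attaching
handles of index $>n$, so it is a filling of $L$. This proves
surjectivity.

Finally, let $e\colon T\to W$ and $e'\colon T\to W'$ have similar
extensions, say
\[
H_{e'}\cong(H_e,\lambda+\br{b'},p+\br{d'}).
\]
Choose $\gamma$ with $d(\gamma)=d'$, and an embedding
$e''\colon T\to W$ which differs from $e$ by $\gamma$.
Proposition~\ref{change} gives
$H_{e''}\cong(H_e,\lambda+\br{b''},p+\br{d'})$. By Lemma~\ref{absorb} the
extensions $H_{e''}$ and $H_{e'}$ are isomorphic. So $X_{e''}$ and
$X_{e'}$ are almost diffeomorphic, by Proposition~\ref{hb}. Gluing $T$ to
both shows that $W$ and $W'$ are almost diffeomorphic. \qed

\subsection{Proof of Theorem \ref{count}}

Let $U$ denote the hyperbolic plane, with $p=0$.

\medskip
\textbf{(a)} A balanced extension is closed, so it comes from a filling
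$X$ of $L_0$. The pair $X_0,X$ satisfies Grinberg's conditions. By
\cite[Thm.~11]{Gr} it is stably almost diffeomorphic, and hence so is the
pair $W_0$, $T\cup X$. By Theorem~\ref{main}, every filling with the same
similarity class is almost diffeomorphic to $T\cup X$.

Conversely, let $W$ be stably almost diffeomorphic to $W_0$, with
extension $(H,\lambda,p)$. By Theorem~\ref{main}, $H\oplus U^j$ is
similar to $H_0\oplus U^j$ for some $j$. The terms $\br b$ and $\br d$
vanish on $U^j$, so there is an isomorphism of extensions
\[
(H,\lambda+\br b,p+\br d)\oplus U^j\cong H_0\oplus U^j .
\]
The extension $H_0$ is balanced. Comparing ranks, signatures, squares of
$w$, and the images of $p$ and of $p|_{F^\perp}$, we see that the first
summand on the left is balanced too.

\medskip
\textbf{(b)} Let $V=\ker(p|_F)$. Its quotient by its radical is $v$. We
first show that balanced extensions correspond bijectively to primitive
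embeddings of $V$ in an even unimodular lattice $H_1$ of signature zero
and rank $2\rk V$, up to isometries fixing $V$. If $p(F)=0$, we take
$H_1=H$. Otherwise fix $a\in F$ such that $p(a)$ generates $p(F)$.

\emph{The case $G=\Z$.} Here $F=\Z a\oplus V$. Put $k=p(a)$. In a
balanced extension $p=k\lambda(u,\cdot)$, where $u\in H$ satisfies
$\lambda(u,u)=0$ and $\lambda(u,a)=1$. So $a$ and $u$ span a unimodular
plane of signature zero. Let $H_1$ be its orthogonal complement. It lies
in $\ker p$ and is therefore even. The map
\[
\iota\colon V\to H_1,\qquad \iota(x)=x-\lambda(x,a)u,
\]
preserves the form. Since $H/F=(F^\perp)^*$, the condition
$p(F^\perp)=k\Z$ says that $u$ is primitive in $H/F$. This holds if and
only if $\iota$ is a primitive embedding. Conversely, given $\iota$, form
the orthogonal sum of $H_1$ with such a plane, put
$p=k\lambda(u,\cdot)$, and embed $V$ by
$x\mapsto\iota(x)+\lambda(x,a)u$. Condition \eqref{parity} holds on $a$,
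$u$ and $H_1$, hence everywhere. The result is a balanced extension, and
the two constructions are mutually inverse.

\emph{The case $G=\Z/2$.} We use Kneser's neighbour construction
\cite{Kn}. A balanced extension $H$ is even. Put $P=\ker p$, and lift $w$
to $H$, so that $4\mid\lambda(w,w)$. Apart from $H$ there are two
lattices strictly between $P$ and $P^*$. They are generated over $P$ by
$w/2$ and by $w/2+a$. The squares of these vectors are integers of
opposite parity, so exactly one of the two lattices is even. Call it
$H_1$; it is unimodular. As $P\cap\Q V=V$, the sublattice $V$ fails to be
primitive in $H_1$ exactly when $\Q V$ meets $H_1\setminus P$. Since
$a\in\Q V$, this is equivalent to $w\in F+2H$, that is, to
$p(F^\perp)=0$. Thus $V$ is primitive in $H_1$.

Conversely, let $V\subset H_1$ be primitive. Then $2a\in H_1$ but
$a\notin H_1$, so $P=\{x\in H_1\mid\lambda(x,a)\in\Z\}$ has index two.
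The lattice $H=P+\Z a$ is even and unimodular, and $H\cap\Q V=F$. Let
$p\colon H\to\Z/2$ have kernel $P$. For $y\in H_1\setminus P$ we can take
$w=2y$, whose square is divisible by $8$. So $H$ is elementary, and
$p(F^\perp)\ne0$ by the equivalence above. Again the constructions are
mutually inverse.

\emph{Counting the embeddings.} Write $V=v\oplus V_0$, where $V_0$ is the
radical. If $V\subset H_1$ is primitive, there are vectors orthogonal to
$v$ which are dual to a basis of $V_0$. As $H_1$ is even, we can correct
them by elements of $V_0$ so that they span an isotropic subgroup. Thus
$H_1$ is the orthogonal sum of the hyperbolic lattice on $V_0$ and of
$V_0^\perp/V_0$, and the latter contains $v$ primitively. So we have to
count primitive embeddings of $v$ in even unimodular lattices of
signature zero and rank $2\rk v$.

By \cite[Prop.~1.6.1]{Ni} these correspond to isomorphism classes of
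pairs, consisting of an even lattice $v'$ with the rank and signature of
$v$ and an isometry $q_v\to q_{v'}$. Here $v'$ is the negative of the
orthogonal complement. The lattices $v'$ that occur form the genus of $v$
\cite[Cor.~1.9.4]{Ni}. So the number of pairs is $c(v)$.

\medskip
\textbf{(c)} We have to decide when balanced extensions are similar.

\begin{lem}\label{rigid}
Let $(H,\lambda,p)$ and $(H,\lambda+\br b,p+\br d)$ be balanced
extensions, with $b\in N\otimes N$ symmetric and $d\in\cD$. Suppose that
$W_0$ is not exceptional, or that $d$ lies in the image of $R\otimes G$.
Then the two extensions are isomorphic.
\end{lem}

\begin{proof}
Let $g$ generate $p(F)$. The map $\br d$ has values in $p(F)$, and
$H\to F^*$ is onto. So $d=u\otimes g$ for some $u\in F$. We claim that
$u$ can be chosen in $R_0$. This is clear if $d=0$, which covers the
cases where $g=0$ or $L$ is $(n-2)$-connected. If $G=\Z$ and $d\neq0$,
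then a non-zero multiple of $u$ lies in $N$, and so $u\in R_0$.

Let $G=\Z/2$ and $d\ne0$. As $\br d$ vanishes on $F$, we can regard $d$
as a homomorphism from
\[
\operatorname{coker}(F\to F^*)=H_{n-1}(L_0)=H_{n-1}(T)
\]
to $\Z/2$. This group has the same torsion as $H_{n-1}(L)$, because
$H_n(T,L)=0$ and $H_{n-1}(T,L)$ is free. If there is no $2$-torsion, $d$
lifts to a homomorphism to $\Z$, that is, to an element of $R$. So under
either hypothesis we may take $u\in R$. The class $w$ of the second
extension is then $w+u$. Since $\lambda(w,N)\subset2\Z$, its square is
$\lambda(w,w)+2\lambda(w,u)$ modulo $4$. Both extensions are elementary,
so $p(u)=0$. This proves the claim.

Choose $z\in F^\perp$ with $p(z)=g$, and put $\psi(x)=x-\lambda(u,x)z$.
This is an automorphism of $H$ which fixes $F$. It satisfies
$(p+\br d)\psi=p$ and
\[
\psi^*(\lambda+\br b)=
\lambda+\br{\,b+\lambda(z,z)\,u\otimes u-u\otimes z-z\otimes u\,}.
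\]
Now apply Lemma~\ref{absorb}.
\end{proof}

If $W_0$ is not exceptional, (c) follows from (a), (b),
Theorem~\ref{main} and Lemma~\ref{rigid}. In the exceptional case all
forms are even, so $b$ can be omitted from the definition of similarity.
Each $\br d$ with $d\in\cD$ vanishes on $F$, by
Proposition~\ref{change}, and it vanishes on $F^\perp$. So adding $\br d$
to a balanced extension gives a balanced extension exactly when
$\lambda(w+d,w+d)\equiv0\bmod4$. This is the condition
$\frac12\lambda(d,d)\equiv p(d)\bmod 2$. It is linear in $d$, because
$\lambda(d,F)\equiv0\bmod 2$. \qed

\subsection{Proof of Corollary \ref{milnor}}

The Milnor fibre is a parallelizable handlebody. So it is not
exceptional, $v$ is the Milnor lattice modulo its radical, and we must
decide when $c(v)=1$. We may change the sign of the form. We use the
following facts from \cite{AGV}. The Milnor lattice has a basis of
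vectors of square $2$ with connected Dynkin diagram. For a simple
singularity it is the root lattice of the same name. Every other
singularity is adjacent to $E_6$, so that its Milnor lattice contains the
lattice $E_6$. Recall also that $E_6$ does not embed in any standard
lattice $\Z^r$, and hence not in $A_\mu$ or $D_\mu$.

Suppose that $v$ is indefinite. Then it contains $E_6$, whose form has
rank at least $5$ modulo every prime. So $v^*/v$ is generated by
$\rk v-5$ elements. An even indefinite lattice whose discriminant group
is generated by $\rk v-2$ elements is alone in its genus, and
$O(v)\to O(q_v)$ is onto \cite[Thm.~1.14.2]{Ni}. Hence $c(v)=1$.

If $v$ is definite, it is an irreducible root lattice, and it has type
$A_\mu$ or $D_\mu$ only for the simple singularity of that name. The
positive definite unimodular lattices of rank at most $8$ are the $\Z^r$
and $E_8$ \cite{Kn}. This lets us determine the genera.

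\emph{Type $A_\mu$.} The discriminant group is cyclic of order
$m=\mu+1$, with a generator of value $1-1/m$. By gluing to a vector of
square $m$, the lattices in the genus are exactly the orthogonal
complements of primitive characteristic vectors of square $m$ in odd
positive definite unimodular lattices of rank $m$. For $\mu\le7$ the
vector is $(\pm1,\dots,\pm1)\in\Z^m$, and there is one class. For
$\mu\ge8$ take $(2r,1,\dots,1)\in E_8\oplus\Z^{\mu-7}$, where $r$ is a
root. Its complement contains $E_7$, and so is a second class.

\emph{Type $D_\mu$.} The genus consists of the even sublattices of the
odd positive definite unimodular lattices of rank $\mu$. For $\mu\le8$
there is one class. For $\mu\ge9$ the lattice $E_8\oplus\Z^{\mu-8}$ gives
a second.

\emph{Types $E_6,E_7,E_8$.} A lattice in the genus is the orthogonal
complement in $E_8$ of a sublattice $A_2$, $A_1$ or $0$. These
sublattices are unique up to the Weyl group, so there is one class.

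In the cases with one class, $O(q_v)$ consists of $\pm1$, except for
$D_4$, $D_6$ and $D_8$. For these three it is induced by the symmetries
of the Dynkin diagram. So $c(v)=1$ in all these cases. \qed

\subsection{Proof of Theorem \ref{inertia}}\label{pinertia}

Here $n\ge3$ is arbitrary. We first show that $K_k\subset I(W)$. For odd
$n$ this follows from Theorem~\ref{kreck}. For even $n$, by
Theorem~\ref{closed}, we may assume that $n\in\{4,8\}$ and $k\ne0$.

Let $E\subset W$ be a closed tubular neighbourhood of an embedded
$n$-sphere on which $p$ has the value $k$. Its double $E\cup-E$ has index
$k$. So for $\Sigma\in K_k$, Theorem~\ref{closed} gives an orientation
preserving diffeomorphism
\[
f\colon(E\#\Sigma)\cup-E\longrightarrow E\cup-E .
\]
The $n$-th homology has a basis consisting of the zero section $y$ of
$-E$ and a fibre $x$, with $\lambda(x,x)=0$, $\lambda(x,y)=1$ and
$p=k\lambda(x,\cdot)$. As $f_*$ preserves $p$ and $\lambda$, it fixes
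$x$, and $f_*y=y+jx$ for some $j$. Comparing squares gives $j=0$. By
\cite{Hae} and the uniqueness of tubular neighbourhoods, $f$ is isotopic
to a diffeomorphism which restricts to an orthogonal bundle automorphism
of $-E$. Compose with the inverse of the double of this automorphism. The
result is the identity on $-E$, so $E\#\Sigma\cong E$ relative to the
boundary. Hence $\Sigma\in I(W)$.

\medskip
\textbf{(a)} The double of $W$ is $(n-1)$-connected and has index $k$.
Its inertia group contains $I(W)$ and equals $K_k$.

\medskip
\textbf{(b)} Take $W_0=W$, so that $M=W\cup-W$. We begin with a remark on
the exceptional case. Let $e$ be an embedding of $T$, and give $M$ the
structure induced from $Y_e$. Proposition~\ref{change}, applied to the
inclusion and $e$, gives
\[
H_e\cong(H_0,\lambda+\br b,p+\br{d_e}).
\]
Then \emph{$d_e$ maps to the element of $H_n(W)\otimes\Z/2$ used in the
definition of admissibility}. Indeed, the fundamental class of $B_k$
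pulls back to a class on $Y_e$. Its cap product with $[M]=[M_e]$
corresponds under $\Psi$ to $w+d_e$, where $w$ belongs to $H_0$. For the
inclusion, the folding map extends over the bordism and restricts to the
folding map of the double of $X_0$. That map kills $w$ and is the
identity on $F$.

Now let $\Sigma\in I(W)$. A diffeomorphism $W\#(-\Sigma)\cong W$ gives an
embedding $e$ with $X_e\cong X_0\#(-\Sigma)$. Then $H_e\cong H_0$, and
$M_e$ is the connected sum of $\Sigma$ with the double of $X_0$. By
\eqref{HY}, $Y_e$ has a $B_k$-structure. With the induced structure, $M$
is bordant to $M_e$ and hence to $\Sigma$. This structure is admissible,
by the remark and Lemma~\ref{absorb}.

Conversely, suppose that $M$, with an admissible structure, is bordant to
$\Sigma$. For odd $n$, Theorem~\ref{kreck} gives $\Sigma\in I(W)$. For
even $n$, choose $e$ by Lemma~\ref{emb}(b). Then $M_e$ is $B_k$-bordant
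to $\Sigma$. Its signature and the square of $w$ are bordism invariants,
so $H_e$ is elementary. The manifolds $X_e$ and $X_0$ have the same Euler
characteristic. Moreover $p(H_e)\subset kG$, and both $F$ and
$F^\perp=H_n(X_e)$ map onto $H_n(W)$. So $H_e$ is balanced, and it is
similar to $H_0$.

If $W$ is not exceptional, Lemma~\ref{rigid} gives $H_e\cong H_0$. If it
is exceptional, let $d$ be the element provided by admissibility. By the
remark, $d_e-d$ lies in the image of $N\otimes G$. So Lemma~\ref{rigid}
gives $H_e\cong(H_0,\lambda,p+\br d)\cong H_0$.

By Proposition~\ref{hb}, $X_e\cong X_0\#\Sigma'$ for a homotopy sphere
$\Sigma'$. Gluing in $T$ shows that $\Sigma'\in I(W)$. The manifold $M_e$
has only one $B_k$-structure, and with it $M_e$ is bordant to $-\Sigma'$.
Thus $\Sigma+\Sigma'\in K_k\subset I(W)$, and so $\Sigma\in I(W)$. \qed

\end{document}
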